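\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb,hyperref,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\XX}{\mathbb X}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\ph}{\varphi}
\newcommand{\ccomb}{c_{\mathrm{comb}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Or}{or}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

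\title{Minimal Spines and Asymptotically Minimal Triangulations of Aspherical 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of infinite families of aspherical $4$-manifolds. Let $W$ be a Hilbert modular manifold of the field $\QQ(\sqrt5)$, with its cusps truncated. We prove that the Matveev complexity of $W$, the least number of true vertices in a simple spine, is exactly $6\chi(W)$. For the closed manifolds $M_N$ obtained by doubling the Hilbert modular manifolds of even level $N$, we prove that a minimal triangulation has $(6+o(1))\chi(M_N)$ pentachora. This holds both for generalised triangulations and for simplicial complexes. In particular, there are closed aspherical $4$-manifolds whose stable complexity is positive and equals their simplicial volume, which is known to be impossible for hyperbolic $4$-manifolds. The proofs rest on a four-dimensional analogue of the Farey tessellation: a decomposition of $\HH\times\HH$ modelled on a pseudomanifold in which every triangle has degree six.
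\end{abstract}

\section{Introduction}

The size of a piecewise linear (PL) manifold can be measured by the smallest combinatorial object that describes it. For a closed manifold $M$, we write $c_\Delta(M)$ for the least number of facets in a generalised triangulation, and $\ccomb(M)$ for the least number in a triangulation by a simplicial complex. A third measure applies equally to manifolds with boundary: the \emph{Matveev complexity} $c(M)$ is the least number of true vertices in a simple spine. It was introduced by Matveev in dimension three \cite{Matveev} and extended to all dimensions by Martelli \cite{Martelli}. For closed manifolds, $c\le c_\Delta\le\ccomb$.

Upper bounds for these invariants come from constructions, and matching lower bounds are rare. In dimension three, exact values are known for several infinite families, including covers of the figure-eight knot complement \cite{Anisov} and certain lens spaces \cite{JRT}. In dimension four there is a census up to six pentachora \cite{Census}, and there are infinite families that are minimal among crystallisations \cite{BasakSpreer}. Martelli found many $4$-manifolds with $c=0$.

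Spreer and Tobin \cite{ST} approach the complexity of $4$-manifolds through face numbers. Their equations of Dehn--Sommerville type show that every triangulation of a closed $4$-manifold satisfies
\begin{equation}\label{eq:DS}
 f_4=6\chi(M)+2f_1-6f_0 .
\end{equation}
For simply connected $M$ they deduce $c_\Delta(M)\ge(6\beta_2-4)/5$, while their constructions for connected sums of $\CC P^2$ and $\mathbb S^2\times\mathbb S^2$ have $2\beta_2+2$ pentachora \cite{ST2}. The gap comes from the difficulty of controlling $f_0$. Equation~\eqref{eq:DS} also singles out $6\chi(M)$ as the size of any triangulation with negligibly few vertices and edges. This leads to the following question.

\medskip
\centerline{\emph{Are there $4$-manifolds whose complexity is given by $6\chi$?}}
\medskip

For aspherical manifolds, a natural lower bound is Gromov's simplicial volume $\|M\|$ \cite{Gromov}. Following Milnor and Thurston \cite{MT}, the \emph{stable complexity} $c^\infty_\Delta(M)$ is the infimum of $c_\Delta(\widehat M)/d$ over all covers $\widehat M\to M$ of finite degree $d$. Francaviglia, Frigerio and Martelli \cite{FFM} asked for which manifolds the inequality $\|M\|\le c^\infty_\Delta(M)$ is an equality. They proved equality for the double of the figure-eight knot complement, which comes from the tessellation of hyperbolic $3$-space by regular ideal tetrahedra. They also proved that equality fails for every closed hyperbolic manifold of dimension at least four, where no such tessellation exists.

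The geometry $\HH\times\HH$ brings these two lines of work together. Bucher-Karlsson \cite{Bucher} proved that $\|M\|=6\chi(M)$ for closed manifolds with this geometry, and L\"oh and Sauer \cite{LS} extended her computation to Hilbert modular surfaces. She also suggested the ideal simplices on which her cocycle is extremal as building blocks for a tessellation, with products of surfaces in mind. We show that such a tessellation exists for the Hilbert modular group of $\QQ(\sqrt5)$, and that it determines complexity.

\paragraph*{Outline of paper and contributions.}
Let $\OO$ be the ring of integers of $\QQ(\sqrt5)$, and let $\Gamma$ be a torsion-free subgroup of finite index in $G=\mathrm{PSL}_2(\OO)$. Let $W_\Gamma$ be the compact $4$-manifold obtained from $\Gamma\backslash(\HH\times\HH)$ by truncating its cusps.

In Section~\ref{sec:farey} we describe a simplicial complex $\FF$ on which $G$ acts. Its quotients are $4$-pseudomanifolds with torus edge links. In Section~\ref{sec:tiling} we show that $\FF$ tiles $\HH\times\HH$ once each edge is widened to a flat plane (Theorem~\ref{thm:tiling}). In Section~\ref{sec:spines} we deduce that
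\[
 c(W_\Gamma)=6\chi(W_\Gamma)=\tfrac25\,[G:\Gamma]
\]
for every such $\Gamma$ (Theorem~\ref{thm:spine}).

In Section~\ref{sec:closed} we turn to closed manifolds. Let $M_N$ be the double of $W_{\Gamma(N)}$, where $\Gamma(N)$ is the principal congruence subgroup of even level $N$. We prove that
\[
 6\chi(M_N)\le c(M_N)\le c_\Delta(M_N)\le\ccomb(M_N)\le(6+o(1))\,\chi(M_N)
\]
as $N\to\infty$ (Theorem~\ref{thm:closed}). It follows that $c_\Delta^\infty=\|\cdot\|=6\chi>0$ for the double of every $W_\Gamma$ (Corollary~\ref{cor:stable}).

We know of no earlier infinite family of aspherical manifolds of dimension at least four for which a non-zero complexity has been determined, exactly or asymptotically. Our result for closed manifolds is asymptotic only. The lower bound uses the fundamental group, so it does not address the simply connected case or the vertex conjecture of \cite{ST}.

\section{Background}

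\subsection{Triangulations and spines}

A \emph{generalised triangulation} is a finite set of simplices whose ridges are glued affinely in pairs. As in \cite{ST}, a closed connected one is a \emph{pseudomanifold} if no face is identified with itself non-trivially. A \emph{combinatorial triangulation} of $M$ is a simplicial complex PL homeomorphic to $M$.

For a simplex $\sigma$, let $\Pi(\sigma)\subset\sigma$ be the set of points whose largest barycentric coordinate is attained at least twice. It cuts $\sigma$ into one region per vertex.

\begin{definition}[\cite{Martelli}]
A compact polyhedron $S$ in the interior of a compact $4$-manifold $W$ is \emph{simple} if near each point of $S$ the pair $(W,S)$ is PL homeomorphic to $(\Delta^j,\Pi(\Delta^j))\times[-1,1]^{4-j}$, with the point at the centre, for some $1\le j\le4$. The points with $j=4$ are its \emph{true vertices}. It is a \emph{spine} if $W\setminus S$ consists of an open collar of $\partial W$ and any number of open balls.
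\end{definition}

We use three standard results. The \emph{simplicial volume} $\|W\|$ of a compact oriented manifold is the infimum of the $\ell^1$-norms of real singular cycles representing $[W,\partial W]$. It is multiplicative under finite covers.

\begin{theorem}\label{thm:volume}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $M$ is closed and aspherical, then $\|M\|\le c(M)$ \cite{Martelli}.
\item If the components of $\partial W$ are $\pi_1$-injective and have amenable fundamental groups, then the double of $W$ has simplicial volume $2\|W\|$ \cite{Gromov,BBFIPP}.
\end{enumerate}
\end{theorem}

\begin{theorem}[Cohen \cite{Cohen}]\label{thm:cohen}
If a closed combinatorial manifold $\KK$ admits a simplicial map onto a complex $\KK'$ such that the preimage of every point is a collapsible polyhedron, then $\KK'$ is PL homeomorphic to $\KK$.
\end{theorem}

\begin{theorem}[Shiota, Shiota--Yokoi \cite{Shiota,SY}]\label{thm:subanalytic}
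A compact subanalytic set has a subanalytic triangulation in which a given continuous subanalytic function is PL. A subanalytic homeomorphism between compact polyhedra, matching given subpolyhedra, is isotopic to a PL homeomorphism matching them.
\end{theorem}

In particular, subanalytic triangulations give compact analytic manifolds and their submanifolds the usual PL structures.

\subsection{Hilbert modular manifolds}\label{sec:hilbert}

See \cite{vdG} for the material of this section. Let $\ph=(1+\sqrt5)/2$. The ring $\OO=\ZZ[\ph]$ is Euclidean, and its units are $\pm\ph^k$, $k\in\ZZ$. We write $a\mapsto a'$ for Galois conjugation, so $\ph'=-\ph^{-1}$.

The group $\widehat G=\mathrm{PGL}_2(\OO)$ contains $G$ with index $4$. It acts isometrically on the product $\XX=\HH\times\HH$ of upper half-planes by $g(z,w)=(gz,g'w)$, where a real matrix of negative determinant acts anti-holomorphically. A \emph{cusp} is a point $p\in\QQ(\sqrt5)\cup\{\infty\}$. Writing $p=a/b$ with $a,b\in\OO$ coprime, put
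\[
 h_p(z,w)=\frac{|bz-a|^2\,|b'w-a'|^2}{\im z\,\im w}.
\]
Then $h_{gp}(gx)=h_p(x)$ for $g\in\widehat G$. For a compact set $C\subset\XX$ and $R>0$, only finitely many cusps satisfy $\min_Ch_p\le R$.

The function $\log h_p$ is a sum of Busemann functions of the two factors, so it is convex. The vector
\[
 u_p(x)=-\nabla\log h_p(x)\in \mathbb S^1\times\mathbb S^1\subset\CC^2=T_x\XX
\]
consists of the unit vectors pointing towards $p$ in the first factor and towards $p'$ in the second.

For small $\eta>0$ the horoballs $B_p=\{h_p<\eta\}$ have disjoint closures. Throughout, $\Gamma\le G$ is torsion-free of finite index, and
\[
 \widetilde W=\XX\setminus\bigcup_pB_p,\qquad W_\Gamma=\Gamma\backslash\widetilde W .
\]
This is a compact oriented aspherical manifold, independent of $\eta$ up to diffeomorphism. Its boundary components are $\pi_1$-injective torus bundles over the circle. Its double is therefore aspherical, and Theorem~\ref{thm:volume} applies.

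Let $\Gamma(N)\le G$ be the image of the group of matrices in $\mathrm{SL}_2(\OO)$ congruent to the identity modulo $N$. It is normal in $\widehat G$. The group $\Gamma(2)$ has index $|\mathrm{SL}_2(\mathbb F_4)|=60$. Its traces have the form $2a$ with $a\equiv1\bmod 2$, so we cannot have both $|a|<1$ and $|a'|<1$. Hence $\Gamma(N)$ is torsion-free for all even $N$.

\section{A four-dimensional Farey complex and its face numbers}\label{sec:farey}

\begin{definition}
Two cusps $a_1/b_1$ and $a_2/b_2$, in lowest terms, are \emph{adjacent} if $a_1b_2-a_2b_1$ is a unit. The \emph{Farey complex} $\FF$ is the simplicial complex whose faces are the sets of pairwise adjacent cusps. We write $\FF^\circ$ for the complement of the $1$-skeleton in $|\FF|$.
\end{definition}

The faces containing $\infty$ correspond to sets of integers whose differences are units. Such sets were studied by Lenstra \cite{Lenstra}, and the six units in the next lemma are classical.

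\begin{lemma}\label{lem:local}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\widehat G$ acts transitively on ordered edges and simply transitively on ordered triangles.
\item The link of $\{0,1,\infty\}$ is the hexagon with consecutive vertices
\[
 \ph^2,\quad \ph,\quad \ph^{-1},\quad \ph^{-2},\quad -\ph^{-1},\quad -\ph .
\]
\item $\widehat G$ acts transitively on pentachora. For the pentachoron $(p_0,\dots,p_4)=(0,1,\ph,\ph^2,\infty)$, the conjugates lie in the cyclic order $p_0',p_3',p_1',p_4',p_2'$.
\item The link $\LL$ of $\{0,\infty\}$ is an infinite cylinder. It consists of four lines, one for each value of $(\sgn p,\sgn p')$, and four strips, each joining two lines that share a sign.
\item $\FF^\circ$ is a connected $4$-manifold.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The matrix formed by two adjacent cusps takes $(\infty,0)$ to them. The common neighbours of $0$ and $\infty$ are the units. The stabiliser of $(\infty,0)$ consists of the multiplications by units, and permutes them simply transitively.

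(b) The vertices of the link are the $p$ for which $p$ and $1-p$ both have norm $\pm1$. This forces $p$ to be a root of $X^2-3X+1$, $X^2-X-1$, $X^2+X-1$ or $X^2-X+1$. The real roots are the six numbers listed. Consecutive differences are $\pm1$ or $\pm\ph^{\pm3}$, and each of the other nine differences is a unit multiple of $2$ or $\sqrt5$.

(c) The stabiliser of $\{0,1,\infty\}$ acts transitively on the vertices of the hexagon, which are the six cross-ratios associated with $\ph$. So every pentachoron is equivalent to $\{0,1,\ph,\ph^2,\infty\}$ or to $\{0,\ph^{-1},1,\ph,\infty\}$. These differ by multiplication by $\ph$. The conjugates of $p_0,\dots,p_4$ are $0,1,-\ph^{-1},\ph^{-2},\infty$.

(d) By (b), the triangles of $\LL$ are the sets $\{p,\ph p,\ph^2p\}$ and $\{p,-\ph p,\ph^2p\}$ with $p$ a unit. The four lines are the cosets of $\ph^{2\ZZ}$.

(e) By (a) and (b), $\FF^\circ$ is a $4$-manifold. The Euclidean algorithm shows that $\FF$ is connected. The link of $\infty$ is connected because the units generate $\OO$ additively, and edge links are connected by (d). Hence $\FF^\circ$ is connected.
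\end{proof}

An element reversing an edge is conjugate to $z\mapsto a/z$ and has order two. Faces of dimension at least two have finite stabilisers. Therefore $\PP_\Gamma=\Gamma\backslash\FF$ is a $4$-pseudomanifold. The stabiliser of $\{0,\infty\}$ in $\Gamma$ is generated by multiplication by a power of $\ph^2$, so all edge links of $\PP_\Gamma$ are tori.

Counting ordered triangles gives $6f_2=[\widehat G:\Gamma]$. Every triangle has degree six, so $10f_4=6f_2$, and as always $2f_3=5f_4$. Thus the face numbers of $\PP_\Gamma$ satisfy
\begin{equation}\label{eq:faces}
 f_4=\tfrac25\,[G:\Gamma],\qquad f_4-f_3+f_2=\tfrac16f_4 .
\end{equation}

\begin{remark}\label{rem:balanced}
Adjacent cusps have different reductions modulo $2$, and the projective line over $\OO/2\OO=\mathbb F_4$ has five points. Hence $\PP_{\Gamma(2)}$ is a balanced triangulation with $24$ pentachora. In particular, all its simplices are embedded.
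\end{remark}

\section{A tessellation of $\HH\times\HH$}\label{sec:tiling}

We place $\FF$ in $\XX$ by a variant of the barycentre construction of \cite{DE,BCG}. For a point $t\in|\FF|$ with barycentric coordinates $t_p$, consider the convex function
\[
 H_t=\sum_pt_ph_p .
\]
If $t\in\FF^\circ$, then $H_t$ has a unique critical point, which depends continuously on $t$. Indeed, its Hessian is positive definite, because the Hessian of a Busemann function on $\HH$ degenerates only along its gradient, and three distinct unit vectors are not all parallel. Moreover, $H_t$ is proper, because $h_0h_1h_\infty$ tends to infinity outside compact sets.

For an edge $e=\{p,q\}$, let $F_e=\{x:u_p(x)=-u_q(x)\}$. This flat plane is the product of the geodesics $pq$ and $p'q'$, and on it $h_ph_q=1$. If $t$ is interior to $e$, the critical points of $H_t$ form the line in $F_e$ on which $t_ph_p=t_qh_q$. If $t$ is a vertex, there are no critical points.

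\begin{theorem}\label{thm:tiling}
Every $x\in\XX$ is a critical point of $H_t$ for exactly one $t=\pi(x)\in|\FF|$. The map $\pi$ is continuous, $\widehat G$-equivariant and locally semialgebraic. It maps each flat $F_e$ onto the interior of $e$, and the complement of the flats homeomorphically onto $\FF^\circ$.
\end{theorem}

\subsection{Counting zeros}

For $x\in\XX$, define the simplexwise linear map
\[
 \Psi_x\colon|\FF|\to\CC^2,\qquad \Psi_x(s)=\sum_ps_pu_p(x).
\]
Then $x$ is critical for $H_t$ if and only if $\Psi_x(s)=0$, where $s_p$ is proportional to $t_ph_p(x)$. So we must show that $\Psi_x$ has exactly one zero.

\begin{lemma}\label{lem:independent}
For every $x$, the map $\Psi_x$ is injective on each pentachoron.
\end{lemma}

\begin{proof}
Let $(a_i,b_i)\in\mathbb S^1\times\mathbb S^1$ be the images of the five vertices. By Lemma~\ref{lem:local}(c), no two of them are consecutive on both circles.

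Suppose they lie in a hyperplane. Then $\alpha(a_i)=\beta(b_i)$ for all $i$, for two real affine functions $\alpha,\beta$ on $\CC$ that are not both constant. A non-constant affine function takes each value at most twice on a circle. So neither function is constant, and no three of the five values agree. Some threshold therefore separates two of the values from the other three. The two corresponding points are cut off by a line in each circle, so they are consecutive on both. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:star}
Let $\sigma$ be a face of dimension at least one. For every $x$, the map $\Psi_x$ is injective on the star of $\sigma$. If $\Psi_{x_0}$ has a zero $s_0$ in the interior of $\sigma$, then for $x$ near $x_0$ the map $\Psi_x$ has a zero in the star of $\sigma$, and this zero tends to $s_0$ as $x\to x_0$.
\end{lemma}

\begin{proof}
\textbf{Case 1: $\dim\sigma\ge2$.} It suffices to show that $\Psi_x$ embeds the star of $\tau=\{0,1,\infty\}$. This star is a $4$-ball, so an interior zero then persists when $x$ is perturbed.

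Project $\CC^2$ along the affine plane through $\Psi_x(\tau)$. The vertices of the hexagon become six vectors in a plane, and by Lemma~\ref{lem:independent} consecutive ones are linearly independent. We need them to turn in a constant direction and to go around the origin once. These conditions are locally constant in $x$, so we may take $x=(\omega,\omega)$ with $\omega=e^{\pi i/3}$.

The plane is then the diagonal of $\CC^2$, and the projection is $(a,b)\mapsto a-b$. Galois conjugation turns the hexagon by three steps and negates the vectors. The map $p\mapsto1/(1-p)$ fixes $x$, turns the hexagon by two steps, and rotates the vectors by $\pm2\pi/3$. Hence one step rotates the vectors by a constant angle $\pm\pi/3$, as required.

\smallskip\noindent
\textbf{Case 2: $\sigma$ is an edge.} We may take $\sigma=\{0,\infty\}$. Write $u_0=(a_0,b_0)$ and $u_\infty=(a_1,b_1)$. Let $\Lambda$ be the line through these points, and let $Q\supset\Lambda$ be the product of the lines $a_0a_1$ and $b_0b_1$. The half-planes bounded by $\Lambda$ form a $2$-sphere $\Sigma$. We call the two halves of $Q$ its poles.

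For a unit $p$, the image of $u_p$ in the plane $\CC^2/Q$ lies in the open quadrant determined by $(\sgn p,\sgn p')$. By Lemma~\ref{lem:local}(d), each strip of $\LL$ maps into an open half-plane there. So $\Psi_x(\LL)$ misses $Q$, and a loop around the cylinder winds once around $Q$. We obtain a map
\[
 r\colon\LL\to\Sigma\setminus\{\text{poles}\}
\]
that is an isomorphism on fundamental groups. It is locally injective by Case 1, hence a local homeomorphism.

For $p=\pm\ph^k$, the point $u_p$ tends to $(a_1,b_0)$ as $k\to\infty$ and to $(a_0,b_1)$ as $k\to-\infty$. Both limits lie in $Q\setminus\Lambda$, so $r$ is proper. It is therefore a covering map, and hence a homeomorphism. This proves injectivity on the star. The same limits show that the distance from $\Psi_x(\LL)$ to $\Lambda$ is positive, locally uniformly in $x$.

The midpoint $y$ of $\Psi_x(\sigma)$ is the foot of the perpendicular from $0$ to $Q$. If $\Psi_{x_0}$ has a zero in $\sigma$, then this zero is the midpoint of $\sigma$, and $y\to0$ as $x\to x_0$. If $y=0$ we are done. Otherwise the half-plane through $0$ is not a pole, so it contains a triangle with base $\Psi_x(\sigma)$ and apex in $\Psi_x(\LL)$. The apex is bounded and stays away from $\Lambda$. For small $y$ this triangle therefore contains $0$, with barycentric coordinates close to $(\frac12,\frac12,0)$.
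\end{proof}

\begin{lemma}\label{lem:finite}
For every compact $C\subset\XX$, the zeros of all $\Psi_x$ with $x\in C$ lie in one finite subcomplex of $\FF$.
\end{lemma}

\begin{proof}
Let $\Psi_x(s)=0$. Expand $|\sum s_pu_p|^2=0$, using $|u_p|^2=2$ and $\sum s_p^2\ge\frac15$. This gives $p\ne q$ in the support of $s$ with $\langle u_p,u_q\rangle\le-\frac12$. The angles $\theta_1,\theta_2$ between $u_p$ and $u_q$ in the two factors are then at least $\pi/3$. Moving the edge to $\{0,\infty\}$ shows that
\[
 h_p(x)h_q(x)=\sin^{-2}(\theta_1/2)\,\sin^{-2}(\theta_2/2)\le16 .
\]
By the finiteness statement in Section~\ref{sec:hilbert}, all the functions $h_p$ have a common positive lower bound on $C$, and only finitely many edges $\{p,q\}$ can occur.

Fix one of these edges and move it to $\{0,\infty\}$. The vector field $\xi$ generating the flow $(z,w)\mapsto(e^\lambda z,e^{-\lambda}w)$ annihilates $h_0$ and $h_\infty$. For $p=\ph^k$ or $p=-\ph^k$,
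\[
 \xi(\log h_p)=2\re\frac z{z-p}-2\re\frac w{w-p'}\longrightarrow\mp2\qquad(k\to\pm\infty),
\]
uniformly on compact sets. The exponents $k$ in a simplex of $\LL$ differ by at most two. Hence $\langle\Psi_x,\xi\rangle$ has no zero in the interior of all but finitely many faces containing the edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tiling}]
Let $\mathcal Y=\{(t,x):\nabla H_t(x)=0\}$, and fix $x_0\in\XX$. By Lemmas~\ref{lem:independent} and~\ref{lem:finite}, the map $\Psi_{x_0}$ has finitely many zeros. By compactness, for $x$ near $x_0$ every zero of $\Psi_x$ is close to one of them. By Lemma~\ref{lem:star} there is exactly one close to each, and it varies continuously. So $\mathcal Y\to\XX$ is a covering map.

The part of $\mathcal Y$ with $t\in\FF^\circ$ is the graph of a continuous map on $\FF^\circ$, and is connected by Lemma~\ref{lem:local}(e). The rest is a locally finite union of planes, so it is nowhere dense in the $4$-manifold $\mathcal Y$. Thus $\mathcal Y$ is connected. Since $\XX$ is simply connected, the covering has one sheet.

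So $\mathcal Y$ is the graph of a continuous equivariant map $\pi$, which is locally semialgebraic by Lemma~\ref{lem:finite}. The remaining claims follow from the description of the critical points before the theorem.
\end{proof}

\subsection{A block decomposition of $W_\Gamma$}

Let $\sigma^*$ be the dual cone of a face $\sigma$ of $\PP_\Gamma$. As in the handle decomposition of a triangulated manifold, $|\PP_\Gamma|$ is PL homeomorphic to the union of the blocks $\sigma\times\sigma^*$, where the blocks of $\tau\subset\sigma$ are glued along $\tau\times\sigma^*$. For $\dim\sigma\ge2$ put $D_\sigma=\sigma^*$. This is a point, an interval or a hexagon. For an edge $e$, the dual $e^*$ is the cone over a torus $T_e$ tiled by such hexagons. We show that replacing these cones by solid tori produces $W_\Gamma$.

\begin{proposition}\label{prop:blocks}
Each torus $T_e$ can be filled with a solid torus $D_e$ so that there is a PL homeomorphism
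\[
 W_\Gamma\cong\bigcup_{\dim\sigma\ge1}\sigma\times D_\sigma .
\]
The lifted blocks in $\widetilde W$ are indexed $\Gamma$-equivariantly by the faces of $\FF$ of positive dimension, and $\partial B_p$ is the union of the lifted sets $\{p\}\times D_e$ with $p\in e$. In particular,
\[
 6\chi(W_\Gamma)=f_4(\PP_\Gamma)=\tfrac25\,[G:\Gamma].
\]
\end{proposition}

\begin{proof}
The map $\pi$ induces a map $\bar\pi$ from $\Gamma\backslash\XX$ onto the complement of the vertices in $|\PP_\Gamma|$. This map is proper. Indeed, suppose $t$ lies in a fixed pentachoron and $t_0,t_\infty$ are bounded away from zero. Then $h_0$ and $h_\infty$ are bounded at the minimum points of $H_t$, and the set where both are at most a given constant is compact modulo the stabiliser of $\{0,\infty\}$.

We first locate the horoballs. Over the open star of $p$, the function $h_p$ is constant on the fibres of $\pi$, so it descends to a continuous function. This function decreases strictly to zero along each ray towards $p$. To see this, fix $t$ in the link of $p$, and let $x_\lambda$ minimise $\lambda h_p+H_t$. For $\lambda<\mu$, adding the two minimality inequalities gives $h_p(x_\mu)\le h_p(x_\lambda)$. Equality would make $x_\lambda$ critical for both functions, contradicting $\nabla h_p\neq0$. The limit is zero because $\inf h_p=0$.

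By properness we can choose $\eta$ so that, for all $p$, the horoball $B_p$ and its boundary miss $\pi^{-1}\{t_p=\frac23\}$. Being connected, $B_p$ lies in $\pi^{-1}\{t_p>\frac23\}$. It is thus the full preimage of a neighbourhood of $p$ whose frontier meets each ray once. After a radial rescaling we may assume that this neighbourhood is $\{t_p>\frac34\}$.

Let $P$ be $|\PP_\Gamma|$ with these vertex neighbourhoods removed. We now have a subanalytic map $\bar\pi\colon W_\Gamma\to P$. The preimages of the truncated edges are disjoint, properly embedded analytic annuli $A_e$, which come from the flats. Away from these annuli, $\bar\pi$ is a homeomorphism.

Choose a PL function $g\ge0$ on $P$ that vanishes exactly on the truncated edges. For small $\varepsilon$, the set $\{g\ge\varepsilon\}$ is the union of the blocks with $\dim\sigma\ge2$, and $\{g=\varepsilon\}$ is the union of the sets $e\times T_e$, up to PL homeomorphism. By Theorem~\ref{thm:subanalytic}, triangulate $W_\Gamma$ so that $g\circ\bar\pi$ is PL. Then $\{g\circ\bar\pi\le\varepsilon\}$ is a regular neighbourhood of the annuli. Its components are therefore products
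\[
 A_e\times D^2=[0,1]\times(\mathbb S^1\times D^2).
\]
By the same theorem, the restriction of $\bar\pi$ to $\{g\circ\bar\pi\ge\varepsilon\}$ is isotopic to a PL homeomorphism onto $\{g\ge\varepsilon\}$. The pieces are glued along homeomorphisms $[0,1]\times\mathbb S^1\times\mathbb S^1\to e\times T_e$, and every such homeomorphism is isotopic to a product \cite{Waldhausen}.

This gives the decomposition. Its lift is as described, because it was obtained from $\bar\pi$ by isotopies. Finally, tori and solid tori have Euler characteristic zero, so $\chi(W_\Gamma)=f_4-f_3+f_2$. Now apply \eqref{eq:faces}.
\end{proof}

\begin{remark}
The value $\chi(W_\Gamma)=[G:\Gamma]/15$ agrees with Siegel's volume formula \cite{vdG}. The solid tori $D_e$ lift to unbounded walls between adjacent cusps, which is why edges become negligible in large covers. This idea was suggested by the unbounded walls of the random tessellations in \cite{FMW}.
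\end{remark}

\section{Sharp lower bounds and minimal spines}\label{sec:spines}

\begin{theorem}\label{thm:spine}
For every torsion-free subgroup $\Gamma\le G$ of finite index,
\[
 c(W_\Gamma)=6\chi(W_\Gamma)=\tfrac25\,[G:\Gamma].
\]
Moreover, $\|W_\Gamma\|\ge6\chi(W_\Gamma)$.
\end{theorem}

For instance, $c(W_{\Gamma(2)})=24$. The lower bound uses the cocycle of Bucher-Karlsson \cite{Bucher}. Let $\Or\in\{0,\pm1\}$ be the cyclic orientation of three points of $\RR\cup\{\infty\}$. For five cusps put
\[
 \Theta(p_0,\dots,p_4)=\frac1{120}\sum_{\rho\in\mathrm{Sym}_5}\sgn(\rho)\,
 \Or(p_{\rho(0)},p_{\rho(1)},p_{\rho(2)})\,\Or(p'_{\rho(2)},p'_{\rho(3)},p'_{\rho(4)}).
\]
This is the alternation of a cup product of cocycles, so it is an alternating $G$-invariant cocycle. The first part of the next lemma is due to her, and we include a short proof. We orient the pentachora of $\FF$ by means of $\pi$.

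\begin{lemma}\label{lem:theta}
We have $|\Theta|\le\frac23$. On the oriented pentachora of $\FF$, the cocycle $\Theta$ is constant, with absolute value $\frac23$.
\end{lemma}

\begin{proof}
We may assume that the five cusps are distinct. Grouping terms gives
\[
 30\,\Theta=\sum_{l<m}\sgn(i,j,k,l,m)\,\Or(p_i,p_j,p_k)\sum_{r\in\{i,j,k\}}\Or(p'_r,p'_l,p'_m),
\]
where $i<j<k$ are the remaining indices. The inner sum is $\pm3$ for the five pairs that are consecutive on the second circle, and $\pm1$ for the other five. Hence $30|\Theta|\le20$.

For the pentachoron of Lemma~\ref{lem:local}(c), the term $(l,m)=(3,4)$ equals $1$ and the term $(2,4)$ equals $3$. Shifting the indices modulo $5$ is an even permutation that preserves both cyclic orders. So all ten terms are positive and $\Theta=\frac23$. An element of $\widehat G$ with determinant $\delta$ multiplies both $\Theta$ and the orientation of $\XX$ by $\sgn(\delta\delta')$. The claim follows from transitivity on pentachora.
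\end{proof}

A \emph{labelling} is a $\Gamma$-equivariant function from $\widetilde W$ to the set of cusps that equals $p$ on $\partial B_p$. It need not be continuous. Evaluating $\Theta$ on the labels of the vertices of a singular simplex defines a cocycle on $(W_\Gamma,\partial W_\Gamma)$. Any two labellings give cohomologous relative cocycles, by the prism formula. Let $\theta$ be the value of this class on the fundamental class. Then
\begin{equation}\label{eq:norm}
 |\theta|\le\tfrac23\|W_\Gamma\| .
\end{equation}

\begin{lemma}\label{lem:sperner}
Let $S$ be a simple spine of $W_\Gamma$, with preimage $\widetilde S\subset\widetilde W$. Label the components of $\widetilde W\setminus\widetilde S$ equivariantly by cusps, giving the collar of $\partial B_p$ the label $p$. Then $\theta$ is the sum, over the true vertices of $S$, of the values of $\Theta$ on the five surrounding labels, taken in positively oriented order.
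\end{lemma}

\begin{proof}
Such labels exist because $\Gamma$ permutes the ball components freely. Extend them to a labelling by giving each point of $\widetilde S$, equivariantly, the label of an adjacent component. Choose small disjoint model neighbourhoods $\Delta^4$ of the true vertices. Compute $\theta$ on a fine ordered triangulation of $W_\Gamma$ in which these are subcomplexes.

A simplex outside the model neighbourhoods either misses $S$ or lies in a chart with $j\le3$. It carries at most four labels and contributes zero. Inside a model neighbourhood, each point is labelled by one of the five regions, and the corresponding barycentric coordinate is positive at that point. By the oriented form of Sperner's lemma, the signed number of simplices that see all five regions is one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spine}]
In the decomposition of Proposition~\ref{prop:blocks}, let $S_0$ be the union of the sets $\Pi(\sigma)\times D_\sigma$. This is the simple polyhedron dual to $\PP_\Gamma$, with solid tori as its three-dimensional pieces. Its complement is an open regular neighbourhood of $\partial W_\Gamma$, hence a collar. So $S_0$ is a spine with one true vertex in each pentachoron, and $c(W_\Gamma)\le f_4(\PP_\Gamma)$.

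The labels around a true vertex of $S_0$ are the five cusps of its pentachoron. Lemmas~\ref{lem:theta} and~\ref{lem:sperner} give $|\theta|=\frac23f_4(\PP_\Gamma)$. Applied to an arbitrary simple spine with $n$ true vertices, they give $|\theta|\le\frac23n$. Hence $c(W_\Gamma)=f_4(\PP_\Gamma)=6\chi(W_\Gamma)$. The last claim follows from \eqref{eq:norm}.
\end{proof}

\section{Asymptotically minimal triangulations of closed $4$-manifolds}\label{sec:closed}

\begin{theorem}\label{thm:closed}
For even $N$, let $M_N$ be the double of $W_{\Gamma(N)}$. Then $M_N$ is a closed aspherical $4$-manifold, and
\[
 6\chi(M_N)=\|M_N\|\le c(M_N)\le c_\Delta(M_N)\le\ccomb(M_N).
\]
As $N\to\infty$, we have $\chi(M_N)\to\infty$ and $\ccomb(M_N)/\chi(M_N)\to6$.
\end{theorem}

Two copies of $\PP_{\Gamma(N)}$ have exactly $6\chi(M_N)$ pentachora, but their vertices and edges are singular. We therefore start from a fine triangulation of $M_N$ and collapse most of it, in such a way that each singular face is replaced by several non-singular ones. The next lemma bounds the cost of the part that is not collapsed.

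\begin{lemma}\label{lem:collapse}
Let $\KK$ be a combinatorial triangulation of a closed $4$-manifold $M$, and let $Z\subset\KK$ be a subcomplex. Suppose that $q\colon Z\to\mathcal A$ is a simplicial map onto a simplicial complex, with collapsible point preimages. Then
\[
 \ccomb(M)\le f_4(\mathcal A)+(5!)^2\,\bigl(f_4(\KK)-f_4(Z)\bigr).
\]
\end{lemma}

\begin{proof}
Stellar subdivide all faces not in $Z$, in order of decreasing dimension, to obtain $\KK'$. Repeat this to obtain $\KK''$. The complex $Z$ is an induced subcomplex of both.

A face $\beta$ of $\KK''$ disjoint from $Z$ corresponds to a chain $\tau_1\subset\dots\subset\tau_r$ of faces of $\KK'$ not in $Z$. The faces $\alpha\in Z$ with $\alpha\cup\beta\in\KK''$ are exactly the faces of the single, possibly empty, simplex $\tau_1\cap Z$.

Extend $q$ by the identity on the vertices outside $Z$, and let $\mathcal A^+$ be the abstract simplicial complex that is the image of $\KK''$. The preimage of a point of $\mathcal A$ is unchanged. The preimage of any other point is a fibre of a linear map on one simplex $(\tau_1\cap Z)\cup\beta$, so it is convex. By Theorem~\ref{thm:cohen}, $\mathcal A^+$ triangulates $M$. Each pentachoron of $\KK$ outside $Z$ contributes at most $(5!)^2$ pentachora to it.
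\end{proof}

We need two arithmetic facts about $\PP_N:=\PP_{\Gamma(N)}$. Since $\Gamma(N)$ is normal in $\widehat G$, it is enough to state them at the cusp $\infty$.

\begin{lemma}\label{lem:congruence}
Let $N$ be even, and let $U_N=\{u^2: u\in\OO^\times,\ u\equiv1\bmod N\}$.
\begin{enumerate}[label=(\alph*)]
\item The stabiliser of $\infty$ in $\Gamma(N)$ is $N\OO\rtimes U_N$, and that of $\{0,\infty\}$ is $U_N$. The index $m=[U_2:U_N]$ tends to infinity with $N$.
\item Two elements of $\OO$ are $\Gamma(N)$-equivalent as cusps if and only if they are congruent modulo $N$. In particular, $\PP_N$ has no multiple edges.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilisers consist of the triangular and the diagonal matrices. A unit other than $1$ is congruent to $1$ modulo only finitely many $N$, so $m\to\infty$. For (b), suppose a matrix congruent to the identity takes the vector $(p,1)$ to $u\,(\tilde p,1)$, with $u$ a unit. Then $u\equiv1$ and $p\equiv\tilde p$ modulo $N$. Conversely, if $p\equiv\tilde p$, then a translation in $\Gamma(N)$ takes $\{p,\infty\}$ to $\{\tilde p,\infty\}$.
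\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
We have $\chi(M_N)=2\chi(W_{\Gamma(N)})$. Theorems~\ref{thm:volume} and~\ref{thm:spine} give $6\chi(M_N)\le\|M_N\|\le c(M_N)$. The degree $d$ of the cover $M_N\to M_2$ tends to infinity, and $\chi(M_N)=8d$. We prove in five steps that
\begin{equation}\label{eq:goal}
 \ccomb(M_N)\le6\chi(M_N)+o(d).
\end{equation}
This also gives $\|M_N\|=6\chi(M_N)$, since the ratio $\|M_N\|/\chi(M_N)$ does not depend on $N$.

\smallskip\noindent
\textbf{Step 1: a fine triangulation.}
Take the block decomposition of $W_{\Gamma(2)}$ and lift it to each $W_{\Gamma(N)}$. For a vertex $v$ of $\PP_N$, let $D_v=\bigcup_{e\ni v}D_e$. This is a copy of the corresponding boundary component.

Let $\mathcal Q_N$ consist of two disjoint copies of $\PP_N$, together with an extra edge $e_v$ joining the two copies of each vertex $v$. Put $D_{e_v}=D_v$. Then
\[
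 M_N=\bigcup_{\sigma\in\mathcal Q_N}\sigma\times D_\sigma,\qquad D_\sigma\subset D_\tau\ \text{ for }\tau\subset\sigma,
\]
where the blocks $e_v\times D_v$ form a collar between the two halves.

At level $2$, present each torus bundle $D_v$ as a cube with its sides glued by translations and its top glued to its bottom by the linear monodromy. Choose a meridian disc in each solid torus $D_e$. Triangulate the union of all $D_\sigma$ so that each $D_\sigma$, the faces of the cubes and the meridian discs are subcomplexes. Order the vertices, and give each product of two simplices its staircase triangulation. By Remark~\ref{rem:balanced}, the result is a combinatorial triangulation of $M_2$. Let $\KK$ be its lift to $M_N$. The projections $\sigma\times D_\sigma\to\sigma$ are simplicial.

By Lemma~\ref{lem:congruence}(a), each $D_v$ at level $N$ is a cyclic chain of $m$ \emph{layers} $(\RR^2/N\OO)\times[0,1]$. Each layer is tiled by $(N/2)^2$ lifts of the cube, which we call \emph{boxes}. Each solid torus $D_e$ is cut by the lifted meridian discs into a cyclic chain of $m$ balls, which we call \emph{beads}.

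For $v\in e$, a generator of the level $2$ stabiliser of $e$ shifts both the beads of $D_e$ and the layers of $D_v$ by one. So there is a constant $b$, independent of $N$, such that in suitable cyclic numberings bead $i$ lies in layers $i-b,\dots,i+b$. Call these layers the \emph{range} of the bead in $D_v$.

The numbers of boxes, beads and pentachora of $\KK$ are fixed multiples of $d$, and each of these objects meets a bounded number of the others. We now fix a large integer $\ell$ and take $N$ large in terms of $\ell$. Constants in $O(\cdot)$ are absolute, while those in $O_\ell(\cdot)$ may depend on $\ell$.

\smallskip\noindent
\textbf{Step 2: collapsible pieces in the cusps.}
Delete single layers from each $D_v$ so that the remaining layers form disjoint \emph{storeys}, each consisting of between $\ell$ and $2\ell$ consecutive layers. The proportion of layers deleted is at most $1/\ell$.

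A storey is the product of a torus and an interval. Choose coordinates in which the torus is a square of side $N/2$ with opposite sides glued, and the boxes of the first layer lie over its unit squares. The boxes of the other layers lie over parallelograms, obtained from unit squares by at most $2\ell$ applications of the monodromy. Their diameters are less than some $R=R(\ell)$.

Let $C_j$ be the set of points of the square at distance more than $(j+1)R$ from its sides. Let $E_j$ be the union of the closed parallelograms of layer $j$ that meet $C_j$. Then $E_{j+1}\subset C_j\subset E_j$, and $E_1$ is an embedded square. The \emph{stack} of the storey is the union, over all $j$, of the boxes of layer $j$ lying over $E_j$.

The stack collapses layer by layer onto $E_1$, so it is collapsible. It contains all but a proportion $O_\ell(1/N)$ of the boxes of its storey. Let $Z_v\subset D_v$ be the union of the stacks, and put $Z_{e_v}=Z_v$.

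\smallskip\noindent
\textbf{Step 3: collapsible pieces in the other blocks.}
Let $e$ be an edge of $\PP_N$ with ends $v,w$. For each storey of $D_v$ and each storey of $D_w$, consider the beads of $D_e$ whose two ranges lie in these storeys. Their indices form the intersection of two arcs of length at most $2\ell$ in $\ZZ/m$. For $m>4\ell$ this is an arc or empty. If it is non-empty, the union of these beads is a ball, which we call a \emph{string}.

Different strings in $D_e$ are disjoint, because they lie in different storeys at one end at least. The proportion of beads in no string is at most $2(2b+1)/\ell$.

Let $Z_e$ be the union of the strings contained in both $Z_v$ and $Z_w$. Any other string meets a box that lies in a storey but not in its stack. Strings have at most $2\ell$ beads, so discarding these strings loses a further $O_\ell(d/N)$ beads in total.

For faces of dimension $2$, $3$ and $4$, in this order, put $Z_\sigma=D_\sigma$ if $D_\sigma\subset Z_\tau$ for every proper face $\tau$ of $\sigma$, and $Z_\sigma=\emptyset$ otherwise. Then $Z_\sigma\subset Z_\tau$ whenever $\tau\subset\sigma$, and
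\[
 Z=\bigcup_{\sigma\in\mathcal Q_N}\sigma\times Z_\sigma
\]
is a subcomplex of $\KK$. Every pentachoron outside $Z$ lies within a bounded distance of an omitted box or bead. Hence
\begin{equation}\label{eq:loss}
 f_4(\KK)-f_4(Z)=O(d/\ell)+O_\ell(d/N).
\end{equation}

\smallskip\noindent
\textbf{Step 4: the quotient is a simplicial complex.}
Let $\mathcal A$ have one copy of $\sigma$ for each component of $Z_\sigma$, with face relations given by inclusion of components. The projections $\sigma\times Z_\sigma\to\sigma$ define a simplicial surjection $q\colon Z\to\mathcal A$. The preimage of a point is a component of some $Z_\sigma$. It is thus a stack, a string, a hexagon, an interval or a point, and so is collapsible.

The vertices of each simplex of $\mathcal A$ are distinct by Remark~\ref{rem:balanced}. We check that they determine the simplex. This is clear for the edges over $e_v$. For any other edge, the two stacks determine the edge $e$ of $\mathcal Q_N$ by Lemma~\ref{lem:congruence}(b), and their storeys determine the string.

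Two higher-dimensional simplices with the same vertices therefore share an edge, that is, a string. Lift this edge to $\{0,\infty\}$, lift the string, and lift both simplices accordingly. Their remaining vertices are units $p_i$ and $\tilde p_i$, with $p_i$ equivalent to $\tilde p_i$ under $\Gamma(N)$. The string has at most $2\ell$ beads, so the ratios $p_i/\tilde p_i$ lie in a finite set depending only on $\ell$. By Lemma~\ref{lem:congruence}(b) they are congruent to $1$ modulo $N$. For large $N$ they equal $1$, and the two simplices coincide.

\smallskip\noindent
\textbf{Step 5: counting.}
We have $f_4(\mathcal A)\le2f_4(\PP_N)=6\chi(M_N)$. Lemma~\ref{lem:collapse} and \eqref{eq:loss} give
\[
 \ccomb(M_N)\le6\chi(M_N)+O(d/\ell)+O_\ell(d/N).
\]
Letting first $N$ and then $\ell$ tend to infinity proves \eqref{eq:goal}.
\end{proof}

\begin{corollary}\label{cor:stable}
Let $\Gamma\le G$ be torsion-free of finite index, and let $M$ be the double of $W_\Gamma$. Then
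\[
 c_\Delta^\infty(M)=\|M\|=6\chi(M)>0 .
\]
\end{corollary}

\begin{proof}
Theorems~\ref{thm:volume} and~\ref{thm:spine} give $6\chi(M)\le\|M\|\le c_\Delta^\infty(M)$. The double of $W_{\Gamma\cap\Gamma(N)}$ covers both $M$ and $M_N$. Lifting the triangulations of Theorem~\ref{thm:closed} to it preserves the ratio $f_4/\chi$, so $c_\Delta^\infty(M)\le6\chi(M)$.
\end{proof}

We close with two questions. By \eqref{eq:DS}, every triangulation of $M_N$ satisfies $f_1\ge3f_0$, and a triangulation is minimal exactly when it minimises $f_1-3f_0$.

\begin{question}
How fast does $c_\Delta(M_N)-6\chi(M_N)$ grow?
\end{question}

Our construction depends on the six units of Lemma~\ref{lem:local}(b), and no other real quadratic field contains a unit $p$ for which $1-p$ is also a unit.

\begin{question}
Does $c_\Delta^\infty=6\chi$ hold for products of closed hyperbolic surfaces, or for doubles of Hilbert modular manifolds of other real quadratic fields?
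\end{question}

\end{document}
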